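# A short proof of the Hong–Trao–Thuy criterion for convergence in capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong, Trao and Thuy characterized convergence in capacity in the Cegrell class $\mathcal N^a(\Omega,f)$ by the convergence of certain weighted Monge–Ampère integrals. We give a short proof of their theorem in full generality. The main observation is that the difference of two of these integrals involves only bounded plurisubharmonic functions. No Monge–Ampère equation has to be solved, and no theorem on Monge–Ampère measures of unbounded functions converging in capacity is needed. The converse direction follows from one explicit capacity estimate.

## 1. The theorem and what is new

Let $\Omega\subset\mathbb C^n$ be a bounded hyperconvex domain. We write "psh" for plurisubharmonic and put $\operatorname{MA}(u)=(dd^cu)^n$. Integrals are over $\Omega$ unless otherwise indicated. We use Cegrell's classes [Ce04, ACCH]:

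- $\mathcal E_0$ consists of the bounded psh functions that tend to $0$ at $\partial\Omega$ and have finite Monge–Ampère mass.
- $\mathcal E$ consists of the psh functions $u\le0$ that are locally decreasing limits of sequences in $\mathcal E_0$ with bounded total masses.
- $\mathcal N\supset\mathcal E_0$ consists of the $u\in\mathcal E$ whose least maximal psh majorant is $0$.
- $\mathcal N^a$ consists of the $u\in\mathcal N$ such that $\operatorname{MA}(u)$ vanishes on pluripolar sets.

For $f\in\mathcal E$, a psh function $u$ belongs to $\mathcal N(\Omega,f)$ if $f+\psi\le u\le f$ for some $\psi\in\mathcal N$. It belongs to $\mathcal N^a(\Omega,f)$ if one can take $\psi\in\mathcal N^a$.

The Bedford–Taylor capacity of a Borel set $A$ is
$$C_n(A)=\sup\{\operatorname{MA}(h)(A): h \text{ psh in }\Omega,\ -1\le h\le0\}.$$
We say that $u_j\to u$ *in capacity* if $C_n(K\cap\{|u_j-u|>\delta\})\to0$ for every compact $K\subset\Omega$ and every $\delta>0$.

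**Theorem** (Hong–Trao–Thuy [HTT]). *Let $f\in\mathcal E$ and $w\in\mathcal N^a(\Omega,f)$, and suppose that $\int(-\rho)\operatorname{MA}(w)<\infty$ for some negative $\rho\in\mathcal E_0$. Let $u_j\in\mathcal N^a(\Omega,f)$ satisfy $u_j\ge w$ for all $j\ge0$, and suppose that $u_j\to u_0$ almost everywhere. Put $v_j=(\sup_{k\ge j}u_k)^*$. The following are equivalent.*

**(a)** *$u_j\to u_0$ in capacity.*

**(b)** *For every $a>0$,*
$$\int\max\Big(\frac{u_j}a,\rho\Big)\operatorname{MA}(u_j)\longrightarrow\int\max\Big(\frac{u_0}a,\rho\Big)\operatorname{MA}(u_0).$$

**(c)** *For every $a>0$,*
$$\int\Big[\max\Big(\frac{v_j}a,\rho\Big)-\max\Big(\frac{u_j}a,\rho\Big)\Big]\operatorname{MA}(u_j)\longrightarrow0.$$

The function $f$ need not be bounded or maximal. The measures may have infinite mass and may charge pluripolar sets.

### Previous work

Xing proved that the Monge–Ampère operator is continuous along uniformly bounded sequences converging in capacity [X96]. He later gave criteria for convergence in capacity in the class $\mathcal F^a$, where the boundary values are zero and the measures are finite and vanish on pluripolar sets [X08]. Cegrell [Ce12] and Hiep [H] extended the continuity theorem to sequences with a common minorant in $\mathcal E$.

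The only proof of the full theorem that I know is the one in [HTT]. For (a)⇒(b), it extracts a diagonal subsequence and solves an auxiliary Monge–Ampère equation for each term. It then shows that the solutions tend to $0$ in capacity and applies Cegrell's continuity theorem to them. For (c)⇒(a), it first establishes a Xing-type inequality in $\mathcal N^a(\Omega,f)$, and then uses a cutoff function and two truncation levels.

### What is new

The contribution of this note is a simpler proof. It has two new ingredients, both in Lemma 2.

1. The exact identity (B) shows that the integral in (b) is a *uniform* limit of functionals of bounded truncations. This reduces (a)⇒(b) to the classical bounded case.
2. The explicit inequality (C), for a single pair of functions, gives (c)⇒(a) at once. Its proof uses no Xing-type inequality and no cutoff.

Section 4 compares the two proofs and says what is retained from [HTT].

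## 2. Background

We use the basic properties of $\mathcal E$ from [Ce04]. It is a convex cone containing all bounded nonpositive psh functions. If $u\in\mathcal E$ and $v$ is psh with $u\le v\le0$, then $v\in\mathcal E$. Mixed Monge–Ampère products on $\mathcal E$ are positive Radon measures, symmetric and multilinear in their arguments. The Monge–Ampère measure of a bounded psh function vanishes on pluripolar sets [BT].

Beyond this we quote four standard facts.

**(F1) Locality** [KH, Theorem 4.1]. If $u,v\in\mathcal E$, then $\operatorname{MA}(\max(u,v))=\operatorname{MA}(u)$ on $\{u>v\}$.

**(F2) Monotonicity** [ACCH, Lemma 3.3]. Let $H\in\mathcal E$, let $u\le v$ belong to $\mathcal N(\Omega,H)$, and let $h\le0$ be psh. Then
$$\int(-h)\operatorname{MA}(v)\le\int(-h)\operatorname{MA}(u).$$

The sources state (F1) and (F2) for one factor of a mixed product. The forms above follow by applying them $n$ times.

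**(F3) Mass on pluripolar sets** [ACCH, Lemma 4.1, the remark after it, and Lemma 4.4]. Let $A\Subset\Omega$ be a pluripolar Borel set. If $u\le v$ in $\mathcal E$, then $\operatorname{MA}(v)(A)\le\operatorname{MA}(u)(A)$. Moreover, for $g_1,\dots,g_n\in\mathcal E$,
$$\int_A dd^cg_1\wedge\dots\wedge dd^cg_n\le\prod_{i=1}^n\big(\operatorname{MA}(g_i)(A)\big)^{1/n}.$$

**(F4) Classical convergence results** ([BT, X96]; see [GZ, Proposition 4.25 and Theorem 4.26]).

(i) A sequence of psh functions that decreases to a psh function converges to it in capacity.

(ii) If *uniformly bounded* psh functions $g_j,h_j$ converge in capacity to psh functions $g,h$, then $g_j\operatorname{MA}(h_j)\to g\operatorname{MA}(h)$ weakly.

## 3. Proof of the theorem

Fix $\psi\in\mathcal N^a$ with $f+\psi\le w$, and let
$$I=\{u\text{ psh in }\Omega: w\le u\le f\}\subset\mathcal N^a(\Omega,f).$$
All the $u_j$ and $v_j$ belong to $I$. For $u\in I$ and $a>0$ put
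$$T_au=\max(u/a,\rho),\qquad \mu_u=\mathbf 1_{\{u>-\infty\}}\operatorname{MA}(u),\qquad \sigma=\mathbf 1_{\{f=-\infty\}}\operatorname{MA}(f).$$
The function $T_au$ is psh, and $\rho\le T_au\le0$.

### Removing the common singular part

**Lemma 1.** *For every $u\in I$ we have $\operatorname{MA}(u)=\mu_u+\sigma$. If $u\le v$ belong to $I$, and $h$ is psh with $\rho\le h\le0$, then*
$$\int(-h)\,d\mu_v\le\int(-h)\,d\mu_u<\infty.\tag{1}$$

*Proof.* For every pluripolar Borel set $A\Subset\Omega$, (F3) gives
$$\operatorname{MA}(f)(A)\le\operatorname{MA}(u)(A)\le\operatorname{MA}(f+\psi)(A)=\operatorname{MA}(f)(A),$$
since every mixed term containing $dd^c\psi$ vanishes on $A$. Thus $\operatorname{MA}(u)=\mu_f+\sigma$ on the pluripolar set $\{u=-\infty\}$, which contains $\{f=-\infty\}$. The measure $\mu_f$ vanishes on pluripolar sets, because by (F1) it equals $\operatorname{MA}(\max(f,-k))$ on $\{f>-k\}$ for every $k>0$. This proves the first claim.

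By (F2),
$$\int(-h)\operatorname{MA}(v)\le\int(-h)\operatorname{MA}(u)\le\int(-\rho)\operatorname{MA}(w)<\infty.$$
Subtracting the finite number $\int(-h)\,d\sigma$ gives (1). ∎

For $u\le v$ in $I$, define the finite nonnegative numbers
$$E_a(u)=\int(-T_au)\,d\mu_u,\qquad D_a(u,v)=\int(T_av-T_au)\,d\mu_u.$$
On the set $\{f=-\infty\}$, which carries $\sigma$, we have $T_au=\rho$ for every $u\in I$. So $\sigma$ contributes the same finite constant to all the integrals in (b), and nothing to those in (c). Hence:

- (b) says that $E_a(u_j)\to E_a(u_0)$ for every $a>0$;
- (c) says that $D_a(u_j,v_j)\to0$ for every $a>0$.

### Three formulas

**Lemma 2.** *Let $u\le v$ belong to $I$, let $0<a<b$ and $\delta>0$, and let $K\subset\Omega$ be compact and nonempty. Put $M=\sup_\Omega(-\rho)$ and $m_K=\inf_K(-\rho)>0$. Then*
$$0\le D_a(u,v)\le E_a(u)-E_a(v),\tag{A}$$
$$E_a(u)-E_b(u)=b^n\int(T_bu-T_au)\operatorname{MA}(T_bu),\tag{B}$$
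$$m_K\,\delta^n\,C_n\big(K\cap\{u<v-2\delta\}\big)\le E_a(u)+\frac{aM}{\delta}\,D_a(u,v).\tag{C}$$

*Proof of (A).* By (1) with $h=T_av$,
$$D_a(u,v)=E_a(u)-\int(-T_av)\,d\mu_u\le E_a(u)-E_a(v).$$

*Proof of (B).* The left side is $\int(T_bu-T_au)\,d\mu_u$. On $\{u\le b\rho\}$ the integrand vanishes, since both truncations equal $\rho$. On $\{u>b\rho\}$, (F1) gives
$$\mu_u=\operatorname{MA}(\max(u,b\rho))=b^n\operatorname{MA}(T_bu).$$

*Proof of (C).* Let $h$ be psh with $-1\le h\le0$, and put $g=\max(u,\,v-\delta+\delta h)$. Then $u\le g\le v$, so $g\in I$. The sets $\{u>v-\delta\}$ and $\{u<v-2\delta\}$ are disjoint, and $g$ is finite on both. By (F1), on the first we have $\mu_g=\mu_u$, and on the second
$$\mu_g=\operatorname{MA}(v-\delta+\delta h)\ge\delta^n\operatorname{MA}(h).$$
Now $\int(-\rho)\,d\mu_g\le\int(-\rho)\,d\mu_u<\infty$ by (1). Cancelling the integrals over the first set, we get
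$$\delta^n\int_{\{u<v-2\delta\}}(-\rho)\operatorname{MA}(h)\le\int_{\{u\le v-\delta\}}(-\rho)\,d\mu_u.\tag{2}$$

At every point where $-\infty<u\le v-\delta$,
$$-\rho\le-T_au+\frac{aM}{\delta}\,(T_av-T_au).$$
Indeed, both terms on the right are nonnegative. If $u\le a\rho$, the first equals $-\rho$. If $u>a\rho$, the second equals $M(v-u)/\delta\ge M$.

So the right side of (2) is at most the right side of (C). Restrict the left side of (2) to $K$ and take the supremum over $h$. ∎

By (A), applied to the pair $w\le u$,
$$0\le E_a(u)\le E_a(w)\quad\text{for all }u\in I,\qquad\text{and}\qquad\lim_{a\to\infty}E_a(w)=0.\tag{3}$$
The limit follows from dominated convergence, since $0\le-T_aw\le-\rho\in L^1(\mu_w)$ and $T_aw\to0$ on $\{w>-\infty\}$.

### The three implications

The functions $v_j$ decrease to a psh function that equals $u_0$ almost everywhere, and hence everywhere. By (F4)(i), $v_j\to u_0$ in capacity.

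**(a)⇒(b).** Fix $0<a<b$, and consider the positive measures
$$\nu_j=(T_bu_j-T_au_j)\operatorname{MA}(T_bu_j),\qquad j\ge0.$$
The truncations are uniformly bounded. They converge in capacity, because $|T_au_j-T_au_0|\le|u_j-u_0|/a$, and likewise for $b$. So $\nu_j\to\nu_0$ weakly, by (F4)(ii).

No mass escapes to the boundary. Indeed, for $\eta>0$ we have $\{\rho<-\eta\}\Subset\Omega$, and for all $j\geq 0$
$$\nu_j(\{\rho\ge-\eta\})\le\eta\int\operatorname{MA}(T_bu_j)\le\eta\int\operatorname{MA}(\rho),$$
by (F2) with $H=0$ and $h=-1$. Therefore $\nu_j(\Omega)\to\nu_0(\Omega)$.

By (B), $E_a(u_j)=b^n\nu_j(\Omega)+E_b(u_j)$. Together with (3), this gives
$$\limsup_{j\to\infty}|E_a(u_j)-E_a(u_0)|\le E_b(w).$$
Letting $b\to\infty$ proves (b).

**(b)⇒(c).** The implication just proved, applied to the sequence $(v_j)$, gives $E_a(v_j)\to E_a(u_0)$. Hence, by (A) and (b),
$$0\le D_a(u_j,v_j)\le E_a(u_j)-E_a(v_j)\longrightarrow0.$$

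**(c)⇒(a).** Fix $K$ and $\delta$. By (C), (3) and (c), for every $a>0$,
$$\limsup_{j\to\infty}C_n\big(K\cap\{u_j<v_j-2\delta\}\big)\le\frac{E_a(w)}{m_K\,\delta^n}.$$
Letting $a\to\infty$ shows that the left side is $0$. Since $u_j\le v_j$ and $u_0\le v_j$,
$$\{|u_j-u_0|>2\delta\}\subset\{u_j<v_j-2\delta\}\cup\{u_0<v_j-2\delta\}.$$
As $C_n$ is subadditive and $v_j\to u_0$ in capacity, (a) follows. The theorem is proved. ∎

## 4. Comparison with the original proof

Numbering in [HTT] refers to the arXiv version.

| Ingredient of the proof in [HTT] | In this proof |
|---|---|
| Cegrell's continuity theorem for unbounded functions, and a formula from its proof [Ce12] | Not used |
| Xing's convergence theorem [X08, Theorem 3.4], extended to products of two weights in [HTT, Lemma 3.2] | Replaced by the classical bounded case (F4)(ii) |
| Solvability of the Monge–Ampère equation [Ce04, Lemma 5.14] | Not used |
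| Estimates for the auxiliary solutions, through [ACCH, Theorem 3.1 and Corollary 3.2] | Not used |
| The Xing-type inequality [ACCH, Lemma 3.5] and its refinement [HTT, Lemma 3.1] | Replaced by the direct derivation of (2) |
| A diagonal subsequence adapted to a sequence of cutoffs | Not used |

No stronger result is imported in their place. Facts (F1), (F2) and the first half of (F3) are also used in [HTT]. The second half of (F3) does the job that [ACCH, Lemma 4.12] does there. None of (F1)–(F3) concerns sequences or capacity.

Several ideas come from [HTT] and were reproved above. The first claim of Lemma 1 is their Proposition 2.3, the bound (3) occurs inside their estimates, and (b)⇒(c) is their argument in condensed form. The derivation of (2) follows the usual proof of the Bedford–Taylor comparison principle, with a test function $v-\delta+\delta h$ of the kind familiar from Kołodziej's capacity estimates.
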